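# Once-reinforced random walk can be recurrent on a non-amenable graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every reinforcement parameter $a>1$ we construct a non-amenable graph of bounded degree on which once-reinforced random walk is recurrent. We also construct periodic planar graphs on which simple random walk is recurrent but the once-reinforced walk is transient, and we show that recurrence is not monotone in the reinforcement. All the examples come from one finite graph on which reinforcement acts as a diode.

## 1. Introduction

Once-reinforced random walk with parameter $a>1$, written ORRW($a$), was introduced by Davis [D]. It starts at the root $o$ of a connected graph of bounded degree. At each step it crosses an incident edge chosen with probability proportional to its weight. The weight is $a$ if the edge has been crossed before, and $1$ otherwise. The walk is *recurrent* if almost surely it visits every vertex infinitely often, and *transient* if almost surely it visits every vertex finitely often.

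**Previous results.**

- On regular trees of degree at least three and on supercritical Galton–Watson trees, the walk is transient for all $a$ [DKL, C]. Some trees of polynomial growth have a phase transition [KS]. On any tree the walk is transient below a critical parameter and recurrent above it [CKS]. That parameter is infinite for non-amenable trees.
- On a general non-amenable graph, Collevecchio and Tarrès [CT] proved transience for $a$ close to $1$. For arbitrary $a$ they showed that a recurrent walk could not have sublinear range. This left open whether recurrence can occur at all.
- On strips $\mathbb Z\times\{1,\dots,n\}$ the walk is recurrent for $a$ close to $1$ [S]. On products of $\mathbb Z$ with a finite graph it is recurrent for large $a$ [V, KSS]. Kious, Schapira and Singh [KSS] note that cycles could in principle create a drift towards infinity. A transient walk on $\mathbb Z^2$ with a different, specially designed rule for raising the weights is given in [ABGK].
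- On $\mathbb Z^d$, transience is known for $d\ge6$ and $a$ close to $1$ [EK]. For $d\ge 2$ the range exponent is at least $d/(d+1)$ [BP], and no recurrent phase has been proved.

**New results.**

**Theorem 1.** For every $a>1$ there is a simple non-amenable graph of bounded degree on which ORRW($a$) is recurrent. For every $d\ge3$ there is also a simple graph of bounded degree, quasi-isometric to $\mathbb Z^d$, on which ORRW($a$) is recurrent.

By [CT], the first graph also has a transient phase. To our knowledge it is the first non-amenable graph shown to have both phases.

**Theorem 2.** For every $a>1$ and $d\in\{1,2\}$ there is a simple planar $\mathbb Z^d$-periodic graph on which simple random walk is recurrent and ORRW($a$) is transient. For $d=1$, ORRW($b$) on the same graph is recurrent for all $b$ sufficiently close to $1$ and for all sufficiently large $b$.

So attraction to the past can destroy recurrence, and a single periodic graph can have at least two phase transitions. Our graphs and their degree bounds depend on $a$. We do not settle the conjectures for $\mathbb Z^d$ itself or for strips, and the graphs of Theorem 1 are not transitive.

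**Method.** We use the key device of Collevecchio and Schmitz [CS], which builds on Rubin's construction in [D] and on [C]. The walk is generated by clocks attached to edges, and its restriction to a subgraph is extended to a process run by that subgraph's own clocks. Properties of extensions to disjoint subgraphs are then independent, however the walk moves between the subgraphs. In [CS] the subgraphs are rays and subtrees. Here they contain cycles and can be entered from two sides, so we control all entrance sequences at once. Sections 2–5 build the diode, and Sections 6–8 prove the theorems.

## 2. Clocks, extensions and voltage

Put $\varepsilon=1/a$. An edge is *open* once it has been crossed, and *closed* before. Parallel edges are allowed in intermediate constructions.

To each pair $(x,e)$ with $e$ incident to $x$, attach an independent rate-one Poisson process, called a *clock*. Declare each of its points *strong* independently with probability $\varepsilon$. Let $\ell_x(t)$ be the time spent at $x$ up to time $t$. When $\ell_x$ reaches a point of the clock $(x,e)$, the walk $X$ crosses $e$ if $e$ is open or the point is strong. The jump chain of $X$ is ORRW($a$).

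Every departure from a vertex uses a clock point. Hence for $e=xy$,
$$\#\{\text{points of clocks at }y\text{ in }[0,\ell_y]\}\ \ge\ \#\{\text{strong points of }(x,e)\text{ in }[0,\ell_x]\}-1. \tag{1}$$
In particular, almost surely, every vertex is visited infinitely often if $\ell_o(\infty)=\infty$, and finitely often otherwise.

A *two-terminal graph* is a finite connected graph with distinguished vertices $L,R$. The other vertices are *interior*. When it is placed in a larger graph, only the terminals receive further edges, and the walk starts outside the interior. We use two kinds of extension.

**Extension along a word.** Suppose that both terminals have degree one, and let $\omega\in\{L,R\}^{\mathbb N}$. The $k$-th *sojourn* starts by crossing the edge at $\omega_k$ inwards. It then follows the interior clocks until it reaches a terminal. Open edges and local times are retained between sojourns. The restriction of a walk on any larger graph is an initial segment of one of these extensions.

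**Synchronous extension.** Glue $L$ to $R$ and run the walk from the glued vertex, using the same clocks. Inside any larger graph, the history of a two-terminal graph is determined by its clocks and by the order in which the points of its terminal clocks are reached. The synchronous extension reaches them in increasing order. If $|\ell_L-\ell_R|\le\delta$ throughout, then the actual walk also reaches any two points more than $\delta$ apart in increasing order.

**Voltage.** Orient each edge $e=(x,y)$. Let $F_e(t)$ be the net number of crossings from $x$ to $y$. Let $J_e(t)=\pm1$ be the direction of the first crossing, with $J_e(t)=0$ while $e$ is closed. Then
$$M_e=F_e+(a-1)J_e-(\ell_x-\ell_y)$$
is a martingale, a local form of those used in [S, V]. These martingales are orthogonal, and
$$\ell_x+\ell_y\le\langle M_e\rangle\le a(\ell_x+\ell_y).$$

In a two-terminal graph with unit conductances, let $i$ be the unit current from $L$ to $R$, and let $r=\sum_e i_e^2$ be the effective resistance. Define
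$$Y=\frac1r\sum_e i_eF_e,\qquad V=(a-1)\sum_e i_eJ_e,\qquad M=\sum_e i_eM_e .$$
Kirchhoff's node law gives
$$\ell_L-\ell_R=rY+V-M. \tag{2}$$

We call $V$ the *voltage*. It is additive in series. Since $i$ is acyclic, $\sum_e|i_e|$ is at most the maximal length of a self-avoiding path from $L$ to $R$. Since $i/r$ is the gradient of a function rising from $0$ at $L$ to $1$ at $R$, the variable $Y$ is within $1$ of the net number of passages from $L$ to $R$. It equals that number when the walk is not in the interior. Identity (2) also holds with glued terminals, and for two-terminal subgraphs of the interior in the extension along a fixed word.

We repeatedly use integration by parts in the form
$$\Big|\int_0^t h_{s-}\,dK_s\Big|\le\big(\sup|h|+\operatorname{TV}(h)\big)\sup|K|\qquad(K_0=0), \tag{3}$$
where TV denotes total variation.

## 3. Ties and pumps

A *2-path* is a path of two edges. Its state is $0$, $-$, $+$ or $2$, according as no edge, only the left edge, only the right edge, or both edges are open. We erase the time spent at its midpoint. Put
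$$\kappa=\frac{\varepsilon}{1+\varepsilon},\qquad \mu=\kappa-\frac\varepsilon2>0,\qquad\lambda=\varepsilon+\kappa ,$$
and note that $\varepsilon-\kappa=\varepsilon\kappa$. Per unit of local time at the right end, excursions into the 2-path have the following rates and resulting states. The table for the left end is the mirror image.

| State | Returns to the right end | Passes to the left end |
|---|---|---|
| $0$ | rate $\kappa$, state $+$ | rate $\varepsilon\kappa$, state $2$ |
| $-$ | rate $\varepsilon/2$, state $2$ | rate $\varepsilon/2$, state $2$ |
| $+$ | rate $1-\kappa$, state $+$ | rate $\kappa$, state $2$ |
| $2$ | rate $1/2$, state $2$ | rate $1/2$, state $2$ |

An *$n$-tie* consists of $n$ 2-paths in parallel. We will use ties to remove parallel edges.

**Lemma 3.** Consider an $n$-tie up to a stopping time before which $\ell_L,\ell_R\le T$, with $T$ fixed. If $\sup|Y|$ is tight as $n\to\infty$, then $\sup|\ell_L-\ell_R|$ and $\sup|V|$ tend to $0$ in probability.

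*Proof.* Let $p_s$ be the fraction of 2-paths in state $s$. Put $P=p_--p_+$, $\Delta=\ell_L-\ell_R$, and
$$\alpha=\varepsilon\kappa p_0+\kappa p_-+\tfrac\varepsilon2p_++\tfrac12p_2\ge\varepsilon\kappa,\qquad \beta=\kappa p_0-\kappa p_-+\varepsilon p_+ .$$
By the table, up to martingales of mean quadratic variation $O(1/n)$,
$$\frac Yn=\int\alpha\,d\Delta+\mu\int P\,d\ell_R,\qquad P=\int\beta\,d\Delta-\lambda\int P\,d\ell_R .$$
Each 2-path changes state at most twice, so $1/\alpha$ and $\beta/\alpha$ have uniformly bounded variation. Integrate them against the first relation and use (3). Uniformly in time and in probability,
$$\Delta=-\mu\int \frac P\alpha\,d\ell_R+o(1),\qquad P=-\int\Big(\lambda+\frac{\mu\beta}\alpha\Big)P\,d\ell_R+o(1).$$
Gronwall's inequality gives $P=o(1)$, and so $\Delta=o(1)$. The resistance is $2/n$, and every vertex of the tie has mean local time $O(T)$. Hence $M=o(1)$, and (2) gives $V=o(1)$. ∎

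The *pump* $H_q$ is a 2-path from $L$ to a vertex $y$, followed by $q$ parallel edges from $y$ to $R$. Let $\xi_q(U)$ be the mean voltage of its synchronous extension when the glued terminal has local time $U$.

**Lemma 4.** As $q\to\infty$, $q\xi_q$ converges uniformly on $[0,\infty)$ to a continuous function $\gamma$. This function is positive on $(0,\infty)$ and has a positive limit at infinity.

*Proof.* **Step 1: two exact identities.** Put $z=e^{-2\varepsilon u}$ and $w=e^{-\lambda u}$. By the table, the synchronous extension of a single 2-path has, at local time $u$, the state distribution
$$\pi_0=z,\qquad\pi_-=\pi_+=(w-z)/\varepsilon,\qquad\pi_2=1-\pi_0-2\pi_+ .$$

In the glued pump, let $u$ and $v$ be the local times at the terminal and at $y$. Stop at the time $T$ when $u=U$. It has finite mean. Define
$$f(t)=\frac\mu\lambda(1-e^{-\lambda t}),\qquad\text{where}\quad \frac\mu\lambda=\frac{1-\varepsilon}{2(2+\varepsilon)} .$$
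With $f$ and $f'$ evaluated at $U-u$, define a function $g$ of the state of the 2-path by
$$g_0=\kappa(\varepsilon+f),\qquad g_-=\varepsilon(\tfrac12+f),\qquad g_+=\kappa(1-f),\qquad g_2=\tfrac12 .$$
Then $g_+-g_-=f'$. Consider the net number of rightward passages through the 2-path, plus $f\cdot(\mathbf 1_--\mathbf 1_+)$. By the table its drift is $g\,(du-dv)$. Therefore
$$\mathbb E\,Y(T)=\mathbb E\int_0^T g\,d(u-v). \tag{4}$$

When $n$ of the parallel edges are open, their total rate is $c=c_n=n+\varepsilon(q-n)$. Let $W=\chi g/c$, where $\chi=\frac12$ at $y$ and $\chi=-\frac12$ at the terminal. Jumps along the parallel edges contribute the drift $(1-\delta_n)g\,(du-dv)$ to $W$, where
$$\delta_n=\frac{\varepsilon(1-\varepsilon)(q-n)}{2c_nc_{n+1}}$$
is $O(1/q)$ and decreasing in $n$.

Write the remaining drift of $W$ as $(\alpha\,du+\beta\,dv)/c$. It comes from excursions into the 2-path and from the dependence of $g$ on $u$. In the states $0,-,+,2$ respectively, the table gives
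$$\alpha+\beta=\quad\kappa f',\qquad \frac\kappa4-\frac{\varepsilon\kappa g_-}2+\frac{\varepsilon f'}2,\qquad-\frac\kappa4+\frac{\varepsilon\kappa g_+}2-\frac{\kappa f'}2,\qquad0 .$$
The $\pi$-average of $\alpha+\beta$ is thus $\kappa(\pi_0+\varepsilon\pi_+)f'=\kappa\mu e^{-\lambda U}$. By (4),
$$-q\,\mathbb E\,Y(T)=q\,\mathbb E[W_0-W_T]+\mathbb E\int\frac qc(\alpha+\beta)\,du-\mathbb E\int\Big(\frac{q\beta}c+q\delta_n g\Big)d(u-v). \tag{5}$$

**Step 2: the limit.** First let $U\le\log^2q$, and put $\Delta^*=\sup_{[0,T]}|u-v|$. Let $F$ be the net number of jumps to $y$ along the parallel edges. Then $|F|$ is at most one plus the number of passages through the 2-path. Also, $\int dF/c-(u-v)$, with $c$ taken just before each jump, is a martingale with bracket at most $a(u+v)/q$. By (3) and Doob's inequality,
$$\mathbb E\Delta^*\le\frac{2a}q(1+\mathbb ET)+2\sqrt{a\,\mathbb ET/q},\qquad \mathbb ET\le2U+\mathbb E\Delta^* .$$
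Thus $\mathbb E\Delta^*=O(q^{-1/2}\log q)$. By (3), the last term of (5) tends to $0$.

A parallel edge is open exactly when a strong point of one of its two clocks has been reached. Put $\varphi(u)=1-(1-\varepsilon)z$. For each fixed $u\le U$, the following hold outside an event of probability $O(q^{-1/4}\log^2q)$:

- $\Delta^*\le q^{-1/4}$, and $c/q=\varphi(u)+O(q^{-1/4})$ at terminal local time $u$.
- The points in $[0,U+1]$ of the two end clocks of the 2-path are more than $q^{-1/4}$ from each other and from $u$.

In that case the state of the 2-path agrees with that of its synchronous extension. Let $k(U)$ be the $\pi(U)$-average of $g$ with $f=0$. By (2), $\xi_q(U)=-(2+1/q)\,\mathbb E\,Y(T)$. So (5) shows, uniformly for $U\le\log^2q$, that $q\xi_q(U)-\gamma(U)\to0$, where
$$\gamma(U)=\frac{k(U)}{\varphi(U)}-\frac{\varepsilon+f(U)}{1+\varepsilon}+2\kappa\mu e^{-\lambda U}\int_0^U\frac{du}{\varphi(u)} .$$
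We have $\gamma(\infty)=(1-\varepsilon)/(2(2+\varepsilon))>0$.

Each strong point at $L$ starts an excursion that leaves the 2-path fully open with conditional probability at least $\kappa$. So the whole pump is open by local time $\log^2q$ with probability $1-o(1/q)$. The voltage is bounded, and it is constant once the pump is open. The convergence is therefore uniform on $[0,\infty)$.

**Step 3: positivity.** Evaluate $z,w,f,\varphi,k$ at $U$. Direct substitution gives
$$\frac12-\frac{\varepsilon+f}{1+\varepsilon}=\frac{(1-\varepsilon)(1+\varepsilon+w)}{2(1+\varepsilon)(2+\varepsilon)},\qquad \frac\varphi2-k=\frac{(1-\varepsilon)z}{2(1+\varepsilon)}\Big[\varepsilon+(2+\varepsilon)\frac{w/z-1}\varepsilon\Big].$$
So the first two terms of $\gamma$ together have the sign of
$$Q=(1+\varepsilon+w)\Big(\frac1z-1+\varepsilon\Big)-(2+\varepsilon)\Big[\varepsilon+(2+\varepsilon)\frac{w/z-1}\varepsilon\Big].$$
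With $x=\kappa U$ we have $z=e^{-2(1+\varepsilon)x}$ and $w=e^{-(2+\varepsilon)x}$. Then $Q=0$ at $x=0$. Using $e^t\ge1+t$,
$$\begin{aligned}e^{-\varepsilon x}\frac{dQ}{dx}&=2(1+\varepsilon)^2e^{(2+\varepsilon)x}+(1-\varepsilon)(2+\varepsilon)e^{-2(1+\varepsilon)x}+\varepsilon-(2+\varepsilon)^2\\&\ge4\varepsilon(1+\varepsilon)(2+\varepsilon)x .\end{aligned}$$
Hence $\gamma(U)>0$ for $U>0$. ∎

## 4. Batteries

We now amplify the small bias of a pump. For a two-terminal graph $B$, attach a pendant edge, called a *lead*, at each terminal. "For every word" refers to the extensions on this enlarged graph. The symbols $\ell_L,\ell_R,V$ still refer to $B$.

**Lemma 5.** Given $\Lambda\ge1$ and $\eta\in(0,1)$, there is $C_0$ with the following property. For every $\eta'>0$ there is a simple series-parallel two-terminal graph $B$, with resistance at most $1$ and $|V|\le C_0$, such that with probability at least $1-\eta'$, for every word and at all times,
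$$V\ge\min(\ell_L,\Lambda)-\eta,\qquad\text{and}\qquad\ell_R\le\eta\ \text{ whenever }\ \ell_L\le\Lambda. \tag{6}$$

*Proof.* We may lose constant factors in $\eta$ and $\eta'$, and we may begin with $\Lambda+1$ in place of $\Lambda$.

A *block* consists of $N$ pumps $H_q$ and $jN$ single edges, all in parallel. Let $B$ consist of $K$ blocks in series, with *hubs* $x_0=L,\dots,x_K=R$. Here $|V|\le3aK$. We choose $q$, $j$, $K$, a horizon $T$, and $N$, in that order. Only $T$ and $N$ will depend on $\eta'$.

By Lemma 4, fix $q$ and $c_0>0$ such that
$$\xi_q\ge c_0\ \text{ on }[\eta/2,\infty),\qquad\xi_q\ge-\frac{c_0}{8a}\ \text{ everywhere}.$$
Let $\rho=2+1/q$ be the resistance of a pump.

Let $\tau$ be the first time that some hub has local time $T$. The number of sojourns begun before $\tau$ is at most one plus the number of points in $[0,T]$ of the two clocks leading out of $B$. This bound is tight and does not depend on the word. Consequently, a statement about $[0,\tau]$ whose probability tends to $1$ for each fixed word holds for all words simultaneously with probability tending to $1$. The same bound controls the net number of passages through each block.

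Fix a word. Below, $o(1)$ means convergence to $0$ in probability as $N\to\infty$, uniformly on $[0,\tau]$.

**Step 1: one block.** Let $x,x'$ be its left and right hubs, and put $\Delta=\ell_x-\ell_{x'}$. Let $c_t\in[\varepsilon jN,jN]$ be the total rate of its single edges, and let $\bar V$ be the average voltage of its pumps.

The net number of crossings of the single edges is $\int c\,d\Delta$ plus a martingale. Add the values of $Y$ for the pumps, as given by (2). The total is tight. All mean local times up to $\tau$ are bounded independently of $N$, so the martingale terms have total variance $O(N)$. Multiplying by $\rho/N$ gives
$$I_t:=\int_0^tb\,d\Delta=\bar V(t)+o(1),\qquad b=1+\rho c/N .$$
The process $b$ is nondecreasing, and
$$\Delta_t=\frac{I_t}{b_t}+\int_0^tI\,d(-1/b). \tag{7}$$
Since $|\bar V|\le3(a-1)$, it follows that $|\Delta|\le\delta:=2a^2/j$ with probability tending to $1$. We will take $\delta<1$.

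Now compare each pump with its synchronous extension. These extensions are independent and identically distributed. Let $\Theta$ be the local time at which such an extension becomes fully open. Call the pump *bad* if two points of its terminal clocks in $[0,\Theta+1]$ are within $\delta$ of each other. Suppose that a pump is not bad, does not contain the walk in its interior, and has no terminal clock point within $\delta$ of $\ell_x(t)$. Then its voltage at time $t$ equals its synchronous voltage at $\ell_x(t)$.

The law of large numbers applies uniformly on compact intervals to the clock counts and to the synchronous voltages, because these are differences of integrable monotone functions. Hence
$$I_t\ge\xi_q(\ell_x(t))-6a\big(\mathbb P(\text{bad})+2\delta(q+1)\big)-o(1).$$
The middle term does not depend on $T$ or $K$, and it vanishes as $\delta\to0$. Choose $j$ so that it is smaller than $c_0/(8a)$ and $\delta\le\eta/2$.

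With probability tending to $1$, we then have $I\ge-c_0/(4a)$ throughout, and $I_t\ge3c_0/4$ whenever $\ell_x(t)\ge\eta/2$. At such times (7) gives
$$\Delta_t\ge\frac{3c_0}{4(1+j\rho)}-\frac{c_0}{4j\rho}\ge\frac{c_0}{4j\rho}=:\delta' .$$

**Step 2: the chain.** Take $K=\lceil\Lambda/\delta'\rceil$. Step 1 gives $\ell_{x_{i+1}}\le\max(\ell_{x_i}-\delta',\eta)$ for every $i$, and so
$$\ell_R\le\max(\ell_L-\Lambda,\eta).$$
The resistance of $B$ is $O(1/N)$, so (2) gives $V=\ell_L-\ell_R+o(1)$. This proves (6), with $2\eta$, up to time $\tau$.

At time $\tau$ all hubs have local time at least $T-K\delta$. Use (1) for the edges that are not incident to a hub. For each edge $e$ we obtain an event $A_e$, depending only on the clocks, outside which $e$ must then be open, whatever the word. Moreover, $\mathbb P(A_e)\to0$ as $T\to\infty$, uniformly in $e$ and $N$.

After $\tau$ the voltage changes by at most $a\sum_e|i_e|\mathbf 1_{A_e}$, and $\sum_e|i_e|\le3K$. By Markov's inequality we can choose $T>\Lambda+K\delta$ so that this change is at most $\eta$ with probability at least $1-\eta'$. Taking $N$ large now gives (6), with $3\eta$, at all times. We may also assume that the resistance is at most $1/2$.

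**Step 3: removing parallel edges.** Fix this graph $B$. Replace each edge $e=xy$ by an $n$-tie from $x$ to a new vertex $x_e$, followed by an edge $x_ey$ that inherits the clocks of $e$. The resulting graph $B_n$ is simple and series-parallel. It has the same currents on the inherited edges, its resistance is at most $1$ for $n\ge2$, and its voltage is bounded by $C_0=9aK$.

Stop at the first time $\tau'$ at which an original vertex or some $x_e$ has local time $T'$. Net passages through the ties are bounded by counts of points of the inherited clocks. By Lemma 3, as $n\to\infty$, all tie voltages and all differences $\ell_{x_e}-\ell_x$ are $o(1)$ up to $\tau'$.

The inherited clocks and the lead clocks have finitely many points in $[0,T'+1]$, all distinct. With probability tending to $1$, those belonging to each original vertex are therefore reached in increasing order. The extensions on $B_n$ and $B$ then make the same crossings. Every time before $\tau'$ corresponds to a time in $B$ at which the local times and the voltage agree up to $o(1)$. As before, this holds for all words simultaneously. So (6) transfers up to $\tau'$, with arbitrarily small losses in $\eta$ and $\Lambda$.

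Finally, fix a large $T''$ and apply (1) to the finite graph $B$. If $T'$ and then $n$ are large, the following holds with probability as close to $1$ as we wish. For every word, at time $\tau'$ all inherited edges are open and all ends of ties have local time at least $T''$. A tie edge can then be closed only if its clock at the end of the tie has no strong point in $[0,T'']$. Such edges carry expected total current at most $9Ke^{-\varepsilon T''}$. Markov's inequality extends (6) to all times, as in Step 2. ∎

## 5. The diode

**Proposition 6.** There is a simple series-parallel two-terminal graph $D$, with terminals of degree one and resistance $r$, that has the following properties.

**(a)** There is a bounded function $\zeta$ of the interior clocks, with $\mathbb E\zeta>0$, such that $V\ge\zeta$ at the end of every sojourn, for every word.

**(b)** For ORRW($a$) on $D$ alone, started at either terminal, $\mathbb E\,V(\infty)\ge6ar$.

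*Proof.* Let $m\ge2$ and $\Lambda=20am$. Place in series, from left to right,
$$e_0,\ B_1,\ e_1,\ \dots,\ B_m,\ e_m,$$
where the $e_i$ are single edges oriented rightwards and the $B_i$ are copies of the graph of Lemma 5. Then $r\le3m$.

Let $y_i$ be the left terminal of $B_i$, and let $E_i$ be the first strong point of the clock $(y_i,e_{i-1})$. The $E_i$ are independent exponential variables of mean $a$. Consider three events.

- $G_1$: $\sum_{i=2}^mE_i\ge(a-1)(m+2)$. It fails with probability at most $Ce^{-cm}$, where $C,c>0$ depend only on $a$.
- $G_2$: for each $i\ge1$, the clock of $e_i$ at the right terminal of $B_i$ has no point in $[0,\eta]$. It fails with probability at most $m\eta$.
- $G_3$: every $B_i$ satisfies (6) for every word. It fails with probability at most $m\eta'$.

On $G_3$,
$$V\ge\sum_{i=1}^m\min(\ell_{y_i},\Lambda)+(a-1)\sum_{i=0}^mJ_{e_i}-m\eta. \tag{8}$$
We claim that on $G_1\cap G_2\cap G_3$ we have $V\ge a-1-m\eta$ at the end of every sojourn.

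If some $\ell_{y_i}\ge\Lambda$, this is immediate from (8). Otherwise, by (6) and $G_2$, none of $e_1,\dots,e_m$ has been crossed rightwards. There are then two cases.

- All entrances so far were from $L$. Then $J_{e_0}=1$ and the other $J_{e_i}$ vanish, so (8) gives the claim.
- Some entrance was from $R$. That sojourn crossed all the $e_i$ leftwards. Hence $\ell_{y_i}\ge E_i$ for $i\ge2$, and the claim follows from (8) and $G_1$.

Let $\zeta$ be the infimum of $V$ over the ends of all sojourns of all words. Then
$$\mathbb E\zeta\ge a-1-m\eta-(a-1)(m+2)(Ce^{-cm}+m\eta)-C(a,m,\eta)\,\eta' .$$
This is positive if we choose $m$ large, then $\eta$ small, and then $\eta'$ small.

On $D$ alone all local times tend to infinity, so (8) gives $V(\infty)\ge19am$ on $G_3$. Decreasing $\eta'$ if necessary proves (b). ∎

## 6. Drift and occupation estimates

Let $G_0$ be an infinite connected graph of bounded degree with oriented edges. Form $G=G_0[D]$ by replacing each edge $e=(x,y)$ with a copy $D_e$ of $D$, taking $L=x$ and $R=y$. The graph $G$ is simple, has bounded degree, and is quasi-isometric to $G_0$. The walk starts at $o\in G_0$. Let $\mathcal R_t$ be its set of visited vertices and $N_t$ its number of open edges.

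Let $\tau_e$ be the first entrance time into $D_e$. The interior clocks of $D_e$ are unused before $\tau_e$, so $\zeta_e$ is independent of the history up to that time. In particular, the variables $\zeta_e$, listed in order of first entrance, are independent and identically distributed. By Proposition 6(a), at any time $t$,
$$V_e(t)\ge\zeta_e\mathbf 1\{\tau_e\le t\}\quad\text{for all but at most one }e. \tag{9}$$

For a Lipschitz function $h$ on $G_0$, put $\nabla_eh=h(y)-h(x)$ and $\mathcal Lh(x)=\sum_{y\sim x}(h(y)-h(x))$, with adjacency taken in $G_0$. Extend $h$ harmonically inside each $D_e$. Multiplying (2) by $\nabla_eh$ and summing over $e$ gives
$$r\big(h(X_t)-h(o)\big)=\sum_{x\in G_0}\ell_x(t)\,\mathcal Lh(x)-\sum_e\nabla_eh\;V_e(t)+M^h_t. \tag{10}$$
Here $M^h$ is a martingale with bounded jumps and bracket $O(t)$.

We also need a weighted version of the range estimate of Bou-Rabee and Peres [BP]. The idea of telescoping the total exit time of a growing set is theirs. Let $\mathcal E(g)=\sum_{xy}(g(x)-g(y))^2$ be the Dirichlet form of $G$. For bounded $\psi\ge0$ and finite $A$, put
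$$\mathcal T_\psi(A)=\max_{\operatorname{supp}g\subset A}\big(2\langle\psi,g\rangle-\mathcal E(g)\big)=\max_{\operatorname{supp}g\subset A,\ g\neq0}\frac{\langle\psi,g\rangle^2}{\mathcal E(g)} .$$

**Lemma 7.** Let $\sigma$ be a bounded stopping time. Let $\Gamma\ge1$ be a constant such that, almost surely, $\|g\|_\infty^2\le\Gamma\mathcal E(g)$ for all $g$ supported on $\mathcal R_\sigma$. Then
$$\mathbb E\int_0^\sigma\psi(X_t)\,dt\le C_a\sqrt{\Gamma\,(1+\mathbb EN_\sigma)\;\mathbb E\,\mathcal T_\psi(\mathcal R_\sigma)} .$$

*Proof.* After $n$ openings, define the following form on functions supported on the visited set:
$$Q_n(g)=\sum_{xy\text{ open}}(g(x)-g(y))^2+3\sum_{xy\text{ closed}}\big(g(x)^2+g(y)^2\big)\ \ge\ \mathcal E(g).$$
Let $g_n\ge0$ maximize $2\langle\psi,g\rangle-Q_n(g)$, and let $t_n$ be the maximum. Then $g_0(o)^2\le t_0$ and $t_{N_\sigma}\le\mathcal T_\psi(\mathcal R_\sigma)$.

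Suppose the next opening is from $x_n$ to $y_n$. Since $Q_{n+1}(g_n)\le Q_n(g_n)-g_n(x_n)^2-g_n(y_n)^2$, completing the square gives
$$t_{n+1}-t_n\ge g_n(x_n)^2+g_n(y_n)^2+Q_{n+1}(g_{n+1}-g_n).$$
Hence both $g_n(x_n)^2$ and $g_{n+1}(y_n)^2$ are at most $2\Gamma(t_{n+1}-t_n)$ for $n<N_\sigma$.

Let $k_n(x)$ be the number of closed edges at a visited vertex $x$. The Euler–Lagrange equation is
$$\sum_{y:\,xy\text{ open}}(g_n(y)-g_n(x))=3k_n(x)g_n(x)-\psi(x).$$
Openings from $x$ occur at rate $\varepsilon k_n(x)$. Compensating the jumps of the nonnegative process $g_{N_t}(X_t)$ therefore gives
$$\mathbb E\int_0^\sigma\psi(X_t)\,dt\le g_0(o)+\mathbb E\sum_{n<N_\sigma}\big(g_{n+1}(y_n)+(3a-1)g_n(x_n)\big).$$
All terms are integrable, because $g_n$ grows at most polynomially in $n$ and jump rates are bounded. Now apply Cauchy–Schwarz and telescope the $t_n$. ∎

## 7. Proof of Theorem 1

Call a Lipschitz function $h$ on $G_0$ *admissible* if $h\ge h(o)$ and $\nabla_eh\ge0$ for all $e$. Put $w_h(x)=\max_{e\ni x}\nabla_eh$. For admissible $h$ and a bounded stopping time $\sigma$, (9) and (10) give
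$$\mathbb E\zeta\cdot\sum_e\nabla_eh\;\mathbb P(\tau_e\le\sigma)\le\mathbb E\sum_x\ell_x(\sigma)\,\mathcal Lh(x)+C\|\nabla h\|_\infty .$$
On its first departure from $x\in G_0$, the walk enters any prescribed adjacent diode with conditional probability at least $\varepsilon/\deg x$. At most one visited vertex has not yet been left. Hence
$$\mathbb E\sum_{x\in\mathcal R_\sigma\cap G_0}w_h(x)\le C\,\mathbb E\sum_x\ell_x(\sigma)(\mathcal Lh)^+(x)+C\|\nabla h\|_\infty, \tag{11}$$
where $C$ depends only on $a$, $D$ and a degree bound for $G_0$. Below, $|x|$ is the distance from $o$ in $G_0$.

**Lemma 8.** There is $\theta>0$, depending only on $a$, $D$ and the degree bound, such that the following conditions imply that ORRW($a$) on $G$ is recurrent.

1. For some $\Gamma\ge1$, every finitely supported $g$ satisfies $\|g\|_\infty^2\le\Gamma\mathcal E(g)$.
2. There are admissible $h_0,h_1$ with $\mathcal Lh_0=\mathbf 1_o$, with $w_{h_0}(x)\to0$ as $|x|\to\infty$, and with $w_{h_1}\ge1$.
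3. Put $\psi=(\mathcal Lh_1)^+$ on $G_0$ and $\psi=0$ elsewhere, and let $S_K(A)=\sum_{x\in A\cap G_0,\,|x|\ge K}w_{h_0}(x)$. For every large $K$ there is $C_K$ such that, for finite $A$,
$$S_K(A)\le\tfrac14\quad\Longrightarrow\quad\mathcal T_\psi(A)\le\theta|A|/\Gamma+C_K .$$

*Proof.* Fix a large $K$, and let $\sigma_K$ be the first time that $S_K(\mathcal R_t)\ge1/8$. Up to and including this time, $S_K(\mathcal R_t)\le1/4$. Put $\nu=\mathbb E|\mathcal R_{\sigma_K\wedge t}|$. Both $|\mathcal R|$ and $1+N$ are comparable to $|\mathcal R\cap G_0|$. So (11) for $h_1$, together with Lemma 7, gives
$$\nu\le C\|\nabla h_1\|_\infty+C\sqrt\theta\,\nu+C\sqrt{\Gamma C_K\nu}.$$
If $C\sqrt\theta\le1/2$, this bounds $\nu$ uniformly in $t$. The walk has infinite range, so $\sigma_K<\infty$ almost surely. Since this holds for all large $K$,
$$\sum_{x\in\mathcal R_\infty\cap G_0}w_{h_0}(x)=\infty\quad\text{almost surely}.$$

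Now let $T_s$ be the time at which $\ell_o$ reaches $s$. By (11) for $h_0$ and monotone convergence, the same sum over $\mathcal R_{T_s}\cap G_0$ has finite mean. Hence $T_s<\infty$ almost surely for every $s$, which is recurrence. ∎

**The non-amenable graph.** Fix a large integer $m$, and put $n_k=2^{\lfloor k/m\rfloor}$. Take the spherically symmetric tree whose $k$-th level $W_k$ has $n_k$ vertices, with edges oriented away from the root. On each $W_k$ add an expander, oriented arbitrarily, with absolute bounds on its degree and expansion. Call the result $G_0$. It has a subdivided binary tree as a spanning tree, so it is non-amenable. Hence $G$ is non-amenable.

The resistance from any vertex of $G$ to infinity is at most $Cm$. So condition 1 holds with $\Gamma=Cm$.

Let $h_0$ and $h_1$ be constant on levels, with increments from level $k$ to level $k+1$ equal to
$$\frac1{n_{k+1}}\qquad\text{and}\qquad\frac{2^{(k+1)/m}}{n_{k+1}}\in[1,2)$$
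respectively. Condition 2 holds. On $W_k$ with $k\ge1$,
$$\psi=\frac{2^{k/m}}{n_k}\,(2^{1/m}-1)\le\frac2m .$$

Suppose that $S_K(A)\le1/4$ and that $g$ is supported on $A$. Then $|A\cap W_k|\le n_k/2$ for $k\ge K$. Apply Cheeger's inequality in each such level. The squared difference of $g$ across a diode is at most $r$ times the energy of $g$ in that diode, so
$$\sum_{k\ge K}\sum_{x\in W_k}g(x)^2\le C\mathcal E(g).$$
Condition 1 handles the finitely many vertices on lower levels. We obtain
$$|\langle\psi,g\rangle|\le\big(Cm^{-1}|A|^{1/2}+C_{K,m}\big)\,\mathcal E(g)^{1/2}.$$
Thus $\mathcal T_\psi(A)\le Cm^{-2}|A|+C'_{K,m}$. Since $\Gamma=Cm$, and neither $C$ nor $\theta$ depends on $m$, condition 3 holds for large $m$.

**The lattice.** Let $G_0=\mathbb Z^d$ with $d\ge3$, oriented towards increasing Euclidean norm. Let $\mathcal G$ be the Green function, normalized by $\mathcal L\mathcal G=-\mathbf 1_0$. It is nonincreasing in each $|x_i|$, and $\mathcal G(x)=c\|x\|_2^{2-d}+O(\|x\|_2^{-d})$ [LL, Theorem 4.3.1].

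Take $h_0=\mathcal G(0)-\mathcal G$ and $h_1(x)=\sqrt d\,\|x\|_2$. Then condition 2 holds, $w_{h_0}(x)\asymp|x|^{1-d}$ for large $x$, and $\psi(x)\le C/(1+|x|)$.

The Sobolev inequality on $\mathbb Z^d$ gives $\|g\|_{\ell^{2d/(d-2)}(G_0)}\le C\mathcal E(g)^{1/2}$, and condition 1 follows. If $S_K(A)\le1/4$, then $\sum_{x\in A\cap G_0,\,|x|\ge K}\psi(x)^d\le C/K$. Hölder's inequality with exponents $2$, $d$ and $2d/(d-2)$ yields
$$\mathcal T_\psi(A)\le CK^{-2/d}|A|+C_K .$$
This is condition 3 for large $K$. ∎

## 8. Proof of Theorem 2

Orient the edges of $\mathbb Z^d$ in the positive coordinate directions, and let $G=\mathbb Z^d[D]$. For $d\le2$ this graph is planar and periodic. Simple random walk on it is recurrent, because each diode is electrically a resistor of size $r$.

**Dimension two.** As for excited random walk [BW], we show that a drift proportional to the range beats the martingale.

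The Faber–Krahn inequality and the logarithmic resistance bound of $\mathbb Z^2$ carry over to $G$. They give $\mathcal T_1(A)\le C|A|^2$, and allow $\Gamma=C\log n$ for functions supported within distance $n$ of $o$. By Lemma 7 and monotone convergence, the time of the $n$-th opening has mean at most $Cn^{3/2}\sqrt{\log n}$. Markov's inequality and Borel–Cantelli along powers of $2$ show that almost surely $N_t\ge t^{3/5}$ for large $t$.

Apply (10) to $h(x)=x_1+x_2$, for which $\mathcal Lh=0$ and $\nabla_eh=1$. By (9) and the strong law for the $\zeta_e$, eventually $\sum_eV_e(t)\ge cN_t$. Almost surely $M^h_t=o(t^{3/5})$. Hence $h(X_t)\to-\infty$, and the walk is transient.

**Dimension one.** We use a Markov chain of local times, as is standard for cookie walks [BS]. Keep $D$ fixed and let $b>1$ be arbitrary.

Run ORRW($b$) on $D$ alone from a terminal $x$, until the time $T_s$ at which $\ell_x=s$. Let $\Psi(s)$ be the local time at the other terminal $y$, and put $\Delta_s=\Psi(s)-s$. Since $Y(T_s)=0$, (2) gives $\Delta_s=\pm(V-M)(T_s)$, with the plus sign when $x=R$.

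Applying (2) to other pairs of vertices shows that $\mathbb E\ell_v(T_s)=s+O(1)$ for all $v$. Excursions from $x$ have uniformly exponential tails, so the number of jumps before $T_s$ has third moment $O(s^3)$. The bracket bounds of Section 2 and the Burkholder–Davis–Gundy inequality now give, as $s\to\infty$,
$$\mathbb E\Delta_s\to m_x:=\pm\mathbb E\,V(\infty),\qquad(2r+o(1))s\le\mathbb E\Delta_s^2\le(2br+o(1))s,\qquad\mathbb E\Delta_s^6=O(s^3). \tag{12}$$

On either side of the origin, let $\Psi_k$ be this random function for the $k$-th diode. It is computed from that diode's own clocks, starting at the terminal nearer the origin. The $\Psi_k$ are independent, so $Z_0=s$, $Z_k=\Psi_k(Z_{k-1})$ is a Markov chain absorbed at $0$.

The terminals are cut vertices of $G$. So the walk restricted to a diode follows that diode's own ORRW. Until $\ell_o$ reaches $s$, the local times at successive terminals are therefore at most the $Z_k$, with equality if and when $\ell_o$ reaches $s$. It follows that $\ell_o$ reaches $s$ if and only if the chains on both sides are absorbed.

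*Transience for $b=a$.* On the negative side $x=R$, so $m_x\ge6ar$ by Proposition 6(b). We have
$$\frac1{1+s+\Delta_s}-\frac1{1+s}=-\frac{\Delta_s}{(1+s)^2}+\frac{\Delta_s^2}{(1+s)^2(1+s+\Delta_s)} .$$
The last term is at most $2\Delta_s^2/(1+s)^3$ if $\Delta_s\ge-s/2$. Otherwise it is at most $1$, and by (12) this case has probability $O(s^{-3})$. The expectation of the left side is thus at most $(-2ar+o(1))/(1+s)^2$.

Hence, for some $s_0$, the process $1/(1+Z_k)$ is a supermartingale until $Z$ enters $[0,s_0]$. The absorption probability from $s$ is at most $(1+s_0)/(1+s)$. Letting $s\to\infty$ gives $\mathbb P(\ell_o(\infty)=\infty)=0$.

*Recurrence for small and large $b$.* Suppose that $m_x<r/2$ for both terminals. The inequality $\sqrt{1+t}\le1+t/2-t^2/8+t^3/16$, valid for $t\ge-1$, and (12) give
$$\mathbb E\sqrt{\Psi(s)}-\sqrt s\le\frac{m_x/2-r/4+o(1)}{\sqrt s}\le-\frac c{\sqrt s}$$
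for large $s$. So the chain almost surely returns to some fixed interval $[0,s_0]$ from every starting point. From that interval it is absorbed in one step with probability at least $e^{-s_0}$. Both chains are therefore absorbed almost surely, and the walk is recurrent.

For $b$ close to $1$ the hypothesis holds, because $|m_x|\le(b-1)\sum_e|i_e|$.

For large $b$, let $n$ be the number of edges of $D$. The first holding time at $x$ has mean $b$, and $\ell_y-\ell_x$ is nonincreasing until $y$ is first visited. After that visit there are at most $n+1$ periods between openings. In each period the open graph is connected and contains $x$ and $y$. Let $g$ have Laplacian $\mathbf 1_y-\mathbf 1_x$ on that graph. The oscillation of $g$ is an effective resistance, so it is at most $n$.

Apply optional stopping to $g(X)-(\ell_y-\ell_x)$, frozen just before the next opening or at $T_s$. Each period adds at most $n$ to $\mathbb E(\ell_y-\ell_x)$. Thus $m_x\le-b+n(n+1)$, which is negative for large $b$. ∎
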